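# Smooth irrational algebraic solitons of the NLS equation and their complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all solutions of the nonlinear Schrödinger (NLS) equation whose intensity is an algebraic, but not rational, function of space and time. They exist only in the defocusing case. Up to symmetries, they form two hierarchies of determinant solutions whose intensities are rational in $x$ and $t^{1/3}$. The first hierarchy is smooth on the half-plane $t>0$ and has one member of each order, up to scaling. The order-$N$ member of the second has up to $2N$ free parameters and, at generic times, exactly $N$ real poles. The three irrational algebraic solitons recently obtained from the Painlevé IV equation are singular and belong to the second hierarchy.

## 1 Introduction

Exact waves on nonvanishing backgrounds are a central part of the theory of the NLS equation
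$$p_t+\tfrac12 b\,i\,p_{xx}-i|p|^2p=0,\qquad b=\pm1, \tag{1}$$
which is defocusing for $b=1$ and focusing for $b=-1$. Solutions with rational intensity $|p|^2$ have been studied extensively. They include the rogue waves [1], the decaying singular solutions [2], and Clarkson's rational-oscillatory solutions, built from rational solutions of the Painlevé IV equation [3].

Jia, Hao, Yao, Wang and Lou [4] combined scaling, Galilean and squared eigenfunction symmetries of the Ablowitz–Kaup–Newell–Segur (AKNS) system to place a soliton on a Painlevé IV background. They obtained three solutions of (1) involving $t^{1/3}$, which they called irrational algebraic solitons. Each has one free parameter apart from symmetries, and each has a pole on the real axis. This leaves several questions. How many such solutions are there? Can they be smooth? Can other radicals occur, or the focusing sign?

In this work we answer these questions without assuming any symmetry or ansatz. We call a real-analytic solution $p\not\equiv0$ on a connected open set *algebraic* if $|p|^2$ is an algebraic function of $(x,t)$. We call it *irrational* if, in addition, $|p|^2$ is not rational. Two solutions are *equivalent* if they agree on an open set after translations, a constant phase change, a Galilean transformation and possibly the reversal $p\mapsto p^*(x,-t)$. We list all irrational algebraic solutions up to equivalence. The list contains a smooth hierarchy, whose background is not scale invariant.

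Several of our tools are known. The construction uses the confluent binary Darboux transformation [1,5]. It starts from an elementary background with linear amplitude and quadratic phase, for which no novelty is claimed. The local analysis is a Painlevé test [6]. Deducing a Darboux origin from trivial monodromy goes back to Duistermaat and Grünbaum [7] and Oblomkov [8] for Schrödinger operators; see [9] for recent work. Airy functions also underlie the algebraic solutions of Painlevé III$(D_7)$ [10,11], and related pull-back constructions give algebraic solutions of irregular Garnier systems [12]. Those works concern isomonodromy equations, whereas no isomonodromic constraint is assumed here.

## 2 Darboux Dressing Method

For $b=1$, put
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad U=U[p]=\begin{pmatrix}-\operatorname{Im}p&-\operatorname{Re}p\\-\operatorname{Re}p&\operatorname{Im}p\end{pmatrix}.$$
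Then $UJ=-JU=U[-ip]$ and $U^2=|p|^2$. Equation (1) is the compatibility condition of the real Lax pair
$$Y_x=LY,\quad Y_t=(\lambda L+V)Y,\qquad L=\lambda J+U,\quad V=\tfrac12(U_x+|p|^2)J. \tag{2}$$

Let $Y=(y,w)^T=\sum_jY_j\lambda^j$ be a real formal solution of (2) with $Y_0\ne0$. Define
$$\frac{Y(\lambda)^TJY(\lambda')}{\lambda-\lambda'}=\sum_{j,k}\Omega_{jk}\lambda^j\lambda'^k,\qquad w+iy=\sum_j\psi_j\lambda^j .$$
For $N\ge0$, set $\Omega=(\Omega_{jk})_{0\le j,k<N}$, $\mathbf Y=(Y_0,\dots,Y_{N-1})$ and $\boldsymbol\psi=(\psi_0,\dots,\psi_{N-1})$. The matrix $\Omega$ is symmetric, and (2) gives
$$\Omega_x=\mathbf Y^T\mathbf Y. \tag{3}$$
The $Y_j$ form a Jordan chain of $-J(\partial_x-U)$, so they are linearly independent on every interval. Hence $\Omega$ is strictly increasing in $x$.

**Lemma 1.** *Wherever $\det\Omega\neq0$, the function*
$$\tilde p=p-i\,\boldsymbol\psi\,\Omega^{-1}\boldsymbol\psi^T \tag{4}$$
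*solves (1) with $b=1$, and $|\tilde p|^2=|p|^2-\partial_x^2\ln|\det\Omega|$. The two Lax pairs are intertwined by the unique monic matrix polynomial $T(\lambda)$ of degree $N$ with $TY=O(\lambda^{2N})$.*

*Proof.* Let $\Lambda_{jk}=\delta_{j,k+1}$ and
$$T=\lambda^N\big[I-\mathbf Y\Omega^{-1}(\Lambda-\lambda)^{-1}\mathbf Y^TJ\big].$$
By the definition of $\Omega_{jk}$, the $j$th entry of $(\Lambda-\lambda)^{-1}\mathbf Y^TJY$ is $\sum_k\Omega_{jk}\lambda^k$. Therefore $TY=O(\lambda^{2N})$.

Complete $Y$ to a matrix $\Phi=(Y,*)$ invertible over $\mathbb R[[\lambda]]$. Since $\det T$ is monic of degree $2N$,
$$\det T=\lambda^{2N},\qquad T\Phi=H\operatorname{diag}(\lambda^{2N},1),\qquad H\in GL_2(\mathbb R[[\lambda]]). \tag{5}$$
Thus $KT^{-1}$ is a polynomial whenever $K$ is a polynomial with $KY=O(\lambda^{2N})$. This proves uniqueness. It also shows that the transformed Lax matrices are polynomials in $\lambda$.

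Write $T=\lambda^N(I+\Gamma J/\lambda+\cdots)$, where $\Gamma=\mathbf Y\Omega^{-1}\mathbf Y^T$. Expansion at $\lambda=\infty$ gives the transformed pair in the form $\tilde L=\lambda J+\tilde U$ and $\lambda\tilde L+V-\Gamma_xJ$, with
$$\tilde U=U-2\Gamma+\operatorname{tr}\Gamma=U[\tilde p].$$
Take the coefficient of $\lambda^{N-1}$ in $T_x+TL=\tilde LT$, multiply by $J$ and take the trace. The result is
$$\operatorname{tr}\Gamma_x=\operatorname{tr}\Gamma(U+\tilde U)=|p|^2-|\tilde p|^2 .$$
Hence $V-\Gamma_xJ=\frac12(\tilde U_x+|\tilde p|^2)J$, so $\tilde p$ solves (1). Finally, $\operatorname{tr}\Gamma=\partial_x\ln|\det\Omega|$ by (3). ∎

By uniqueness, $\tilde p$ depends only on $Y$ modulo $\lambda^{2N}$, and it is unchanged if $Y$ is multiplied by an invertible scalar series.

For $t>0$ and real $\beta$, we take the background
$$p_\beta=(R+i\kappa)e^{iS},\qquad R=\frac{x}{3t},\quad\kappa=\beta t^{-1/3},\quad S=-\frac{x^2}{3t}+3\beta^2t^{1/3}. \tag{6}$$
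Direct substitution shows that it solves (1) with $b=1$. Put $Y=e^{SJ/2}Z$, and from now on write $Z=(y,w)^T$. This rotation leaves $\Omega$ unchanged and removes a factor $e^{iS/2}$ from $\boldsymbol\psi$. The Lax pair becomes
$$y_x=\lambda w-\kappa y,\quad w_x=\kappa w-(\lambda+2R)y,\quad Z_t=(\lambda-R)Z_x+\tfrac1{6t}\operatorname{diag}(1,-1)Z. \tag{7}$$
Integrating the last equation along characteristics gives
$$y=t^{1/6}f(X),\quad w=t^{-1/6}g(X),\quad X=t^{-1/3}\big(x+\tfrac32\lambda t\big),$$
where
$$f'=\lambda g-\beta f,\qquad g'=\beta g-\tfrac23Xf. \tag{8}$$
The dressed solution is
$$p=Pe^{iS},\qquad P=R+i\kappa-i\,\boldsymbol\psi\,\Omega^{-1}\boldsymbol\psi^T. \tag{9}$$
Two cases give algebraic solutions.

### 2.1 Case 1: Smooth Solitons ($\beta\ne0$)

System (8) has the solution $(f,g)=e^{-\beta X}\sum_j\lambda^j(f_j,g_j)$, with polynomials $f_j,g_j$ defined by
$$f_0=1,\qquad g_j=\frac23\sum_{m\ge0}\frac{\partial_X^m(Xf_j)}{(2\beta)^{m+1}},\qquad f_{j+1}=\int_0^Xg_j\,dX. \tag{10}$$
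Call the corresponding vector $Z_\beta$, and call the solution (9) $p_{N,\beta}$. Each coefficient of $Z_\beta$ is $t^{-1/6}e^{-\kappa x}$ times a polynomial in $x$ and $t^{\pm1/3}$. The prefactor cancels in (9), so $P$ is rational in $x$ and $t^{1/3}$.

### 2.2 Case 2: Singular Solitons ($\beta=0$)

Put $\hat x=x+\frac32\lambda t$ and $F_a={}_0F_1\big(;a;-2\lambda\hat x^3/(27t)\big)$. A basis of solutions of (7) is
$$Z^{(1)}=t^{-1/6}\begin{pmatrix}\lambda\hat xF_{4/3}\\F_{1/3}\end{pmatrix},\qquad Z^{(2)}=t^{1/6}\begin{pmatrix}F_{2/3}\\-\hat x^2F_{5/3}/(3t)\end{pmatrix}. \tag{11}$$
Take $Z=c_1(\lambda)Z^{(1)}+c_2(\lambda)Z^{(2)}$, with real polynomials $c_1,c_2$ of degree less than $2N$. After multiplication by a scalar series, one of two normalizations holds:

- $c_1=1$, which leaves $2N$ parameters;
- $c_2=1$ and $c_1(0)=0$, which leaves $2N-1$ parameters.

Call the resulting solution (9) $p_{N,c}$. Again $P$ is rational in $x$ and $t^{1/3}$.

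## 3 Explicit Solutions and Results

**Theorem.**

**(i)** *For $N\ge0$ and $\beta\ne0$, the solution $p_{N,\beta}$ is irrational algebraic and real analytic on the whole half-plane $t>0$. Its intensity is*
$$|p_{N,\beta}|^2=\frac{x^2}{9t^2}+\frac{\beta^2}{t^{2/3}}-\partial_x^2\ln\tau_N, \tag{12}$$
*where $\tau_N$ is a positive polynomial in $x$ of degree $N(N+1)$.*

**(ii)** *For $N\ge1$, different normalized data $(N,c)$ give different solutions $p_{N,c}$, even up to a constant phase. Such a solution is irrational if and only if neither $c_1$ nor $c_2$ is the zero polynomial. It has a real pole for every $t>0$, and exactly $N$ real poles for all but finitely many $t$.*

**(iii)** *Every irrational algebraic solution of (1) has $b=1$ and is equivalent to one of the solutions in (i) or (ii).*

### 3.1 Smooth Irrational Algebraic Solitons

The first nontrivial member of the smooth hierarchy is
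$$p_{1,\beta}=\left[\frac{x}{3t}+i\kappa+\frac{2i\kappa\left(x+\frac1{2\kappa}+3i\kappa t\right)^2}{\left(x+\frac1\kappa\right)^2+\frac1{4\kappa^2}+9\kappa^2t^2}\right]e^{iS},\qquad\kappa=\beta t^{-1/3}. \tag{13}$$
The denominator is $\tau_1$. By (12), the solution describes an algebraic dip in the background intensity, centred at $x=-t^{1/3}/\beta$.

*Proof of (i).* The entries of $\Omega$ are $e^{-2\kappa x}$ times polynomials in $x$. By (3),
$$\Omega=-\int_x^{\pm\infty}\mathbf Y^T\mathbf Y\,dx,$$
where the sign of the limit is that of $\beta$. So $\Omega$ is definite everywhere, and $\tau_N=e^{2N\kappa x}|\det\Omega|$ is a positive polynomial. This proves smoothness and (12). The constant term of (12) at $x=\infty$ is $\beta^2t^{-2/3}$, so the solution is irrational.

For the degree, write $P=R+a+iB$ with $a,B$ real. We show by induction that
$$a=O(x^{-1}),\qquad B=(2N+1)\kappa+O(x^{-1}),\qquad\deg\tau_N=N(N+1). \tag{14}$$
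This holds for $N=0$. By (5), $\lambda^{-2N}TZ_\beta$ is a formal eigenfunction for $p_{N,\beta}$ with nonzero constant term $(y,w)^T$. By the uniqueness in Lemma 1, one further dressing step with this eigenfunction gives $p_{N+1,\beta}$.

With $h=2R+a$, the spatial equation at $\lambda=0$ gives $y=(Bw-w_x)/h$ and
$$w_{xx}-\frac{h_x}{h}w_x=\Big(|P|^2-R^2+B_x-B\frac{h_x}{h}\Big)w=\Big(\kappa^2-\frac{(2N+1)\kappa}{x}+O(x^{-2})\Big)w.$$
Since $e^{\kappa x}w$ is rational, comparison of the $1/x$ terms yields $w\sim Cx^{N+1}e^{-\kappa x}$. Also $y/w=O(1/x)$. By (3), the one-step $\Omega$ is $-w^2(1+O(1/x))/(2\kappa)$. Lemma 1 then adds $2i\kappa+O(1/x)$ to $P$ and $2N+2$ to the degree of $\tau_N$. ∎

**Remark.** The scaling $p\mapsto\gamma p(\gamma x,\gamma^2t)$, with real $\gamma\neq0$, replaces $\beta$ by $\gamma^{1/3}\beta$. By (iii) and (14), there is therefore exactly one smooth irrational algebraic soliton of each order $N$, up to equivalence and scaling.

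### 3.2 Singular Irrational Algebraic Solitons

For $N=1$, $c_1=1$ and $c_2=\mu+\nu\lambda$, formula (9) reads
$$p=\left[\frac{x}{3t}-\frac{i\left(1+\mu t^{1/3}\big(i-\frac{x^2}{3t}\big)\right)^2}{x+\nu t^{1/3}-\frac29\mu x^3t^{-2/3}+\mu^2t^{2/3}\big(x+\frac{x^5}{45t^2}\big)}\right]e^{-ix^2/(3t)}. \tag{15}$$
Setting $\mu=0$ gives the first irrational algebraic soliton of [4], up to equivalence. The choice $c_2=1$, $c_1=\nu\lambda$ gives the denominator $x^5+45t^2x-45\nu t^{5/3}$ of their second one. The choices $c_1=0$ and $c_2=0$ give scale-invariant solutions with rational intensity, of the Painlevé IV type studied in [3].

Parts (ii) and (iii) are proved in the next section.

## 4 Completeness of the Two Hierarchies

Let $p$ be an irrational algebraic solution, restricted to an open set where it does not vanish. If $b=-1$, replace $p$ by $p^*$. For either sign, $p$ and $q=bp^*$ then solve the AKNS system
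$$p_t+\tfrac i2p_{xx}-ip^2q=0,\qquad q_t-\tfrac i2q_{xx}+iq^2p=0 .$$
Put $\rho=pq$, $u=p_x/p$, $\tilde u=q_x/q$, $\ell=u+\tilde u=\rho_x/\rho$ and $v=(u-\tilde u)/(2i)$. Then
$$2iu_t=(u_x+u^2-2\rho)_x,\qquad-2i\tilde u_t=(\tilde u_x+\tilde u^2-2\rho)_x, \tag{16}$$
$$\rho_t=(\rho v)_x,\qquad v_t=\big(\tfrac12v^2+\rho-\tfrac14\ell_x-\tfrac18\ell^2\big)_x. \tag{17}$$

### 4.1 Rationality in $x$

First we show that $v$ is algebraic. Put $\sigma=1/\rho$ and $\Pi=\rho v$. From (17),
$$\Pi_x=\rho_t,\qquad\Pi_t=\big(\sigma\Pi^2+\tfrac12\rho^2-\tfrac14\rho\ell_x\big)_x .$$
Cross-differentiation gives
$$\sigma_{xx}\Pi^2-2\rho\sigma_{xt}\Pi+\rho^2\sigma_{tt}+\big(\tfrac12\rho^2-\tfrac14\rho\ell_x\big)_{xx}=0. \tag{18}$$
So $\Pi$ is algebraic unless $\sigma=Cx+h(t)$ with $C$ constant. In that case (18) becomes $\ddot h\sigma^{-2}+3C^2\sigma^{-4}-3C^4\sigma^{-5}=0$. This forces $C=\ddot h=0$, which would make $\rho$ rational.

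We may thus regard $\rho,v,u,\tilde u$ as algebraic functions of $x$ over the field of algebraic functions of $t$. At any finite point $x_0(t)$ they have Puiseux expansions in $\xi=x-x_0(t)$. The derivative $\partial_t$ lowers the order in $\xi$ by at most one.

Suppose $v$ has order $-s<-1$. Since $\ell$ has at most a simple pole, the second equation in (17) forces $\rho$ to have order $-2s$. Then $(\rho v)_x$ has order $-3s-1$, contradicting the first equation. Hence
$$u=\alpha\xi^{-1}+\cdots,\qquad\tilde u=\tilde\alpha\xi^{-1}+\cdots,$$
and $\rho$ has order $\alpha+\tilde\alpha$. By (16), this order is at least $-2$, and
$$\alpha^2-\alpha=\tilde\alpha^2-\tilde\alpha=2\rho_*,$$
where $\rho_*$ is the coefficient of $\xi^{-2}$ in $\rho$. There are two possibilities:

- a *regular point*, with $\rho_*=0$ and $\alpha,\tilde\alpha\in\{0,1\}$;
- a *pole*, with $\rho_*=1$ and $\alpha=\tilde\alpha=-1$.

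Suppose fractional powers occur. Let $\delta>0$ be the least noninteger such that $\xi^{\delta-1}$ appears in $u$ or $\tilde u$, with coefficients $e$ and $\tilde e$. The coefficients of $\xi^{\delta-3}$ in (16) give
$$(\delta-1+2\alpha)e=(\delta-1+2\tilde\alpha)\tilde e=2\rho_*(e+\tilde e)/\delta .$$
At a regular point this gives $e=\tilde e=0$. At a pole it gives $e=\tilde e$ and $(\delta-4)(\delta+1)e=0$. Both are contradictions.

So there are no finite branch points, and $\rho,v,u,\tilde u$ are rational in $x$.

At a pole, $v$ is regular. If $\rho$ has residue $r$ there, the bracket in the second equation of (17) has residue $3r/2$, so $r=0$. The $\xi^{-2}$ term of the first equation then shows that $v$ has no linear term. Thus
$$\rho=\xi^{-2}+O(1),\qquad v=v(x_0)+O(\xi^2). \tag{19}$$

### 4.2 Behaviour at Infinity

Expand $\rho=\sum_{m\le d}\rho_mx^m$, with $\rho_d\ne0$, and $v=\sum_mv_mx^m$. The terms containing $\ell$ in the bracket of (17) are $O(x^{-2})$. If $v$ had degree $s\ge2$, the second equation would force $d=2s$, contradicting the first. So $v=O(x)$, hence $d\le2$, and
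$$\dot v_1=v_1^2+2\rho_2,\qquad\dot\rho_d=(d+1)v_1\rho_d. \tag{20}$$

**The case $d\le1$ is impossible.** Here $v_1=0$ or $v_1=-1/(t-t_0)$. In either case $\rho_d$ is a unit of $\mathcal R=\mathbb C[(t-t_0)^{\pm1}]$, with $t_0$ arbitrary if $v_1=0$.

Order the remaining coefficients as $v_0,\rho_{d-1},v_{-1},\rho_{d-2},\dots$. By (17), each satisfies an equation
$$\dot z=mv_1z+z_0,\qquad m\in\mathbb Z,$$
where $z_0$ is a polynomial in earlier coefficients and $1/\rho_d$. If $z_0\in\mathcal R$, then $z$ lies in $\mathcal R$ apart from a possible logarithmic term. That term is absent because $z$ is algebraic.

By induction, all $\rho_m$ are rational in $t$. The coefficients of a rational function of $x$ are recovered from its Laurent coefficients by linear equations. So $\rho$ would be rational in $(x,t)$, contrary to assumption.

**The case $d=2$.** Put $D^2=v_1^2-4\rho_2$ and suppose $D\ne0$. By (20), $\dot D=v_1D$ and $\rho_2=CD^3$ with a constant $C\ne0$. Moreover,
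$$\frac{d}{dt}\Big(t+\frac{v_1}{D^2}\Big)=-2CD=2C\,\frac{d}{dt}\ln\frac{v_1+D}{v_1-D}.$$
This is impossible, because the logarithm of a nonconstant algebraic function is not algebraic. Hence $D=0$ and $\dot v_1=\frac32v_1^2$. After a real time translation and possibly a reversal, we have $t>0$ and
$$v_1=-\frac2{3t},\qquad\rho_2=\frac1{9t^2}.$$

On the real axis $\tilde u=u^*$, so $\alpha=\tilde\alpha$ at real points. All real zeros and poles of $\rho$ therefore have even order, and $\rho$ has constant sign. Since $\rho_2>0$, we conclude that **$b=1$**.

The next coefficients satisfy
$$\dot v_0=v_1v_0+\rho_1,\qquad\dot\rho_1=2(v_1\rho_1+\rho_2v_0).$$
The solutions $(v_0,\rho_1)$ are spanned by $(3/t,-1/t^2)$ and $(3,2/t)$. These are produced by space translations and Galilean transformations, so we may assume $v_0=\rho_1=0$.

Now fix a generic time $t=t_1$. Since $u+2iR$ vanishes at infinity and has only simple poles with integer residues, $P=pe^{ix^2/(3t)}$ is rational in $x$. After a constant phase change,
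$$P=R+a+iB,\quad a=O(x^{-1}),\quad B=O(1),\quad\rho=R^2+\rho_0+O(x^{-1}),$$
with real rational functions $a$ and $B$. The rotated spatial equation is
$$Z_x=MZ,\qquad M=(\lambda+R)J+U[P]=\begin{pmatrix}-B&\lambda-a\\-\lambda-2R-a&B\end{pmatrix}. \tag{21}$$

### 4.3 Reduction to the Airy Equation

Let $\tau$ be the real monic polynomial whose zeros, all simple, are the poles of $\rho$.

**Lemma 2.** *For every $\lambda\in\mathbb C$ and every solution $Z$ of (21), the vector $\tau Z$ is entire in $x$.*

*Proof.* Near a pole, a holomorphic rotation transforms (21) into
$$Z_x=\big[(\lambda-\tfrac12v)J-\sqrt\rho\,\Sigma\big]Z,\qquad\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
By (19), $\sqrt\rho=\xi^{-1}+r_1\xi+\cdots$ and $\lambda-\frac12v=\lambda_0+O(\xi^2)$. The exponents are $\pm1$.

Let $e=(1,1)^T$. The Frobenius series with exponent $-1$ begins $Z=\xi^{-1}e-\lambda_0Je+\xi Z_1+\cdots$. Its only resonance is $(I+\Sigma)Z_1=(\lambda_0^2-r_1)e$, which is solvable. So no logarithm appears. ∎

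Put
$$Q=\rho_0-\lambda^2-2\lambda R,\qquad M_A=\begin{pmatrix}0&1\\Q&0\end{pmatrix}.$$
For $\lambda\ne0$, the system $F_x=M_AF$ is an Airy equation.

**Lemma 3.** *The equation*
$$G_x=MG-GM_A \tag{22}$$
*has a real solution that is rational in $x$, polynomial in $\lambda$ and not identically zero at any $\lambda$. Its determinant is $C\lambda^n$, with $C\neq0$ and $n$ odd. Moreover, $\rho_0\ge0$.*

*Proof.* Fix $\lambda\ne0$ and eliminate $w$ from (21). For large $|x|$, the function $\eta=y/\sqrt{\lambda-a}$ satisfies $\eta_{xx}=(Q+O(1/x))\eta$. It is single valued by Lemma 2. In a variable $\zeta$ affine in $x$, the equation becomes
$$\eta_{\zeta\zeta}=(\zeta+O(1/\zeta))\eta .$$

Let $\omega=e^{2\pi i/3}$ and $\mathcal A_k=\omega^k\mathrm{Ai}(\omega^k\zeta)$ for $k$ modulo $3$, so that $\sum_k\mathcal A_k=0$. The Liouville–Green theorem [13, Ch. 6] gives solutions $\eta_k$ such that $\eta_k/\mathcal A_k\to1$ and $\eta_k'/\mathcal A_k'\to1$ as $\zeta\to\infty$, uniformly for $|\arg(\omega^k\zeta)|\le\pi-\epsilon$.

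The asymptotics for $k$ and $k+1$ hold together, with opposite exponents, in a sector of opening $4\pi/3-2\epsilon$. Evaluating the Wronskian there gives $W(\eta_k,\eta_{k+1})=W(\mathcal A_k,\mathcal A_{k+1})$. These three Wronskians are equal and nonzero, which implies $\sum_k\eta_k=0$.

Let $Z_k$ be the corresponding solutions of (21). The matrix
$$G=(Z_k,Z_{k+1})\begin{pmatrix}\mathcal A_k&\mathcal A_{k+1}\\\partial_x\mathcal A_k&\partial_x\mathcal A_{k+1}\end{pmatrix}^{-1}$$
is then independent of $k$ and solves (22). In each of the three sectors the exponentials cancel, so $G=O(|x|^{1/2})$. The sectors cover all directions. By Lemma 2 and Liouville's theorem, $\tau G$ is a polynomial in $x$ of degree at most $\deg\tau$.

With this degree bound, (22) is a finite homogeneous linear system with coefficients in $\mathbb R[\lambda]$. It has a nonzero solution for every $\lambda\ne0$. Hence it has a solution over $\mathbb R[\lambda]$ with coprime entries. We take this as $G$.

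Since $M$ and $M_A$ are traceless, $\det G$ is independent of $x$. If it vanishes at some $\lambda$, then $\ker G$ is a rational line field invariant under $F_x=M_AF$. It is spanned by $(1,h)^T$, where $h$ is rational and
$$h_x+h^2=Q. \tag{23}$$
For $\lambda\ne0$ this is impossible, because $Q$ has degree one in $x$. Thus $\det G=C\lambda^n$ with $C\ne0$.

The matrix $G\operatorname{diag}(1,\lambda)$ intertwines two systems of the form $\lambda J+O(1)$. Its leading coefficient in $\lambda$ therefore commutes with $J$. A nonzero real matrix commuting with $J$ is invertible, so the degree $n+1$ of the determinant is even.

In particular $n\ge1$. So (23) has a real rational solution at $\lambda=0$, and $\rho_0=h(\infty)^2\ge0$. ∎

The argument with (23) shows that, for fixed $\lambda\ne0$, every nonzero rational solution of (22) is invertible. Any two such solutions $G_1,G_2$ are therefore proportional. Indeed, $G_1^{-1}G_2$ has a constant eigenvalue $c$, and the singular solution $G_2-cG_1$ must vanish. We call this the *uniqueness of intertwiners*.

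### 4.4 Proof of (iii)

We use the following consequence of the Smith normal form over $\mathbb R[[\lambda]]$, applied at one regular real point $x$.

$(*)$ Suppose an intertwiner is nonzero at $\lambda=0$ and has determinant $C\lambda^n$. Then it maps some real formal solution with nonzero constant term to $O(\lambda^n)$.

For $\kappa=\pm\sqrt{\rho_0}$, the matrix
$$K_\kappa=\begin{pmatrix}1&0\\-\kappa&\lambda\end{pmatrix}$$
maps solutions of the spatial part of (7), with $\beta=\kappa t_1^{1/3}$, to solutions of $F_x=M_AF$. We construct a polynomial intertwiner $T$ from (7) to (21), and a formal solution $Z$ of (7) with nonzero constant term, such that
$$\det T=C\lambda^{2N},\qquad TZ=O(\lambda^{2N}). \tag{24}$$

**Suppose $\rho_0=0$.** Divide $GK_0$ by the largest possible power of $\lambda$ to obtain $T$. Its determinant is an even power of $\lambda$, so $(*)$ gives (24). Since (11) is a basis, $Z$ is as in Case 2.

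**Suppose $\rho_0>0$.** The series $F_\pm=K_{\pm\kappa}Z_{\pm\beta}$ form a basis of formal solutions, with constant terms proportional to $e^{\mp\kappa x}(1,\mp\kappa)^T$. By $(*)$,
$$G(c_+F_++c_-F_-)=O(\lambda^n)$$
for scalar series $c_\pm$ that do not both vanish at $\lambda=0$. Since $G$ is rational in $x$, the two exponentials separate. Choosing the sign of $\kappa$ suitably, we get $GF_+=O(\lambda^n)$.

Set $T=\lambda^{-1}GK_\kappa$ and $Z'=\lambda K_\kappa^{-1}F_-$. The constant term of $Z'$ is a nonzero multiple of $(0,1)^T$, so $Z_\beta$ and $Z'$ form a basis over $\mathbb R[[\lambda]]$. We have $TZ_\beta=O(\lambda^{n-1})$ and $TZ'=GF_-=O(1)$. Hence $T$ is a polynomial, and (24) holds with $2N=n-1$ and $Z=Z_\beta$. This is Case 1.

In both cases, the leading coefficient $T_0$ of $T$ is real and commutes with $J$, so $\deg T=N$. At the next order in $\lambda$, the part of the intertwining equation that commutes with $J$ gives $\partial_xT_0=0$. Thus $T_0$ is a constant multiple of a rotation. Replacing $T$ by $T_0^{-1}T$ only changes the constant phase of $p$.

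Now $T$ is monic, so it is the dressing matrix of Lemma 1. Therefore $p$ agrees with $p_{N,\beta}$ or $p_{N,c}$ on an interval at time $t_1$. Equation (1) determines all time derivatives from these values, and both solutions are analytic. So they agree on an open set. The remaining possibility $N=\beta=0$ has rational intensity and is excluded. ∎

### 4.5 Proof of (ii)

By the uniqueness of intertwiners, $p_{N,c}$ determines the monic matrix $T$, even when it is known only up to a constant phase. By (5), $T$ determines $N$ and the ratio $c_1:c_2$ modulo $\lambda^{2N}$. The same argument applies to complex $c_1,c_2$ and complex constant rotations.

If $c_1=0$ or $c_2=0$, then (9) and (11) show that $P$ is rational in $(x,t)$.

Conversely, suppose $\rho$ is rational. Since $\rho\sim R^2$, equation (18) is a genuine quadratic for $\Pi$ over $\mathbb C(x,t)$. But $\Pi$ lies in the cubic extension $\mathbb C(x,t^{1/3})$, so $\Pi$ is rational. Hence $u$ and $\tilde u$ are rational too.

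The substitution $t^{1/3}\mapsto\omega t^{1/3}$ then changes (21) only by a rotation independent of $x$. By (11), it replaces $c_1:c_2$ by $c_1:\omega c_2$. These two ratios must agree modulo $\lambda^{2N}$, so $c_1=0$ or $c_2=0$.

It remains to count the poles. For each real vector $e\ne0$, the polynomial $e^T\Omega e$ is strictly increasing in $x$. By compactness of the unit sphere, $\Omega$ is negative definite near $-\infty$ and positive definite near $+\infty$. Each of its $N$ eigenvalues therefore vanishes exactly once.

Every real zero of $\det\Omega$ is a pole of $\rho=R^2-\partial_x^2\ln|\det\Omega|$, so there is always a real pole. The derivation of (19) uses only that $\rho$ and $v$ are algebraic, so it applies here. It shows that the zeros of $\det\Omega$ are simple for all but finitely many $t$. At those times the $N$ eigenvalues vanish at distinct points, giving exactly $N$ real poles. ∎

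## 5 Discussion and Conclusion

The three irrational algebraic solitons of [4] are part of an infinite hierarchy whose order counts its real poles. A second hierarchy, beginning with (6) and (13), is smooth for all $x$ and all $t>0$. Together they exhaust the irrational algebraic solutions of the NLS equation.

Three restrictions follow. The focusing equation has no irrational algebraic solution. After a time translation, $t^{1/3}$ is the only irrationality that can occur in the intensity. Every such intensity grows like $x^2/(9t^2)$, so none has finite mass or a bounded background.

We have not treated the stability of the smooth solitons, or the corresponding classification for the AKNS system without the reduction $q=bp^*$.
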